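\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,amsthm,microtype}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\dev}{\mathbf{dev}}
\newcommand{\1}{\mathbf 1}
\renewcommand{\P}{\mathbb P}
\numberwithin{equation}{section}

\title{A short proof that the Radial Spanning Tree is straight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Radial Spanning Tree} (RST) joins each point of a homogeneous Poisson
process in $\R^d$ to its nearest neighbor among the points of smaller norm, the
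origin included. Baccelli and Bordenave proved in 2007 that the planar RST is
almost surely \emph{straight}, and Garcia-Sanchez extended this to every $d\geq2$
in 2026. We give a short, self-contained proof of the general result. It starts
from the explicit density of a path, which shows that the path can be reflected at
every step that jumps beyond all the regions inspected before. A packing argument
and a supermartingale show that such steps are frequent. No comparison with the
Directed Spanning Forest is needed. The proof also gives a sharper rate: with
finitely many exceptions, a sub-tree rooted at distance $t$ from the origin lies in
a cone of aperture $O(t^{-1/2}\log t)$.
\end{abstract}

\section{Introduction}

Fix $d\geq2$ and let $\N$ be a Poisson point process of intensity one in $\R^d$.
For $x\neq0$, let $\Psi(x)$ be the point of $\{y\in\N\cup\{0\}:\|y\|<\|x\|\}$
nearest to $x$ for the Euclidean norm $\|\cdot\|$, and put $\Psi(0)\coloneqq0$.
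With probability one there are no ties, either at the points of $\N$ or at any
given point $x$. The \emph{Radial Spanning Tree} (RST) is the tree on $\N\cup\{0\}$,
rooted at $0$, in which the parent of $x\in\N$ is $\Psi(x)$. Since the origin is
always a candidate,
\begin{equation}\label{eq_origin}
    \|\Psi(x)-x\|\leq\|x\|.
\end{equation}

The basic questions about such a tree concern its \emph{infinite branches}, the
sequences $(u_n)_{n\geq0}$ in which $u_0=0$ and $u_{n+1}$ is a child of $u_n$. One
asks whether they have an \emph{asymptotic direction} $\lim\hat u_n$, where
$\hat x\coloneqq x/\|x\|$, and which directions occur. Howard and Newman \cite{HN}
reduced these questions to one geometric property. Let $T$ be a tree in $\R^d$
rooted at $0$, with a locally finite vertex set. Write $V_u$ for the set formed by
a vertex $u$ and its descendants, and
\[C[\xi,\theta]\coloneqq\{x\in\R^d:x\cdot\xi\geq\|x\|\cos\theta\}\]
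for the cone with axis $\xi\in\mathbb S^{d-1}$ and aperture $\theta$. One calls $T$
\emph{straight} if, for some function $f\geq0$ tending to $0$ at infinity, the
inclusion $V_u\subset C[\hat u,f(\|u\|)]$ fails for only finitely many $u$.

\begin{Proposition}[{\cite[Proposition 2.8]{HN}}]\label{prop_HN}
Let $T$ be straight, with finite degrees. Suppose that its vertex set is
asymptotically omnidirectional, meaning that
$\{\hat u:u\in V_0,\ \|u\|\geq n\}$ is dense in $\mathbb S^{d-1}$ for all $n\geq1$.
Then:
\begin{itemize}
    \item[\textnormal{(i)}] every infinite branch has an asymptotic direction;
    \item[\textnormal{(ii)}] every point of $\mathbb S^{d-1}$ is the direction of
    some infinite branch;
    \item[\textnormal{(iii)}] the directions shared by several infinite branches
    are dense in $\mathbb S^{d-1}$.
\end{itemize}
\end{Proposition}

Our purpose is to give a simple proof of the following result.

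\begin{Theorem}\label{thm_main}
Let $d\geq2$. Almost surely, the RST is straight and satisfies all the hypotheses
of Proposition~\ref{prop_HN}. More precisely, there is $\kappa=\kappa(d)$ such that
almost surely, for all but finitely many $u\in\N$,
\[V_u\subset C\left[\hat u,\ \kappa\frac{\log\|u\|}{\sqrt{\|u\|}}\right].\]
\end{Theorem}

The RST was introduced by Baccelli and Bordenave \cite{BB}, who proved straightness
for $d=2$. They compared its paths with those of its local limit far from the
origin, the \emph{Directed Spanning Forest} (DSF), using that planar paths do not
cross. The infinite branches in the plane were studied further in \cite{BCT}. For
general $d$, the first assertion of Theorem~\ref{thm_main} is the main theorem of
Garcia-Sanchez \cite{GS26}, who obtained the aperture $\|u\|^{-1/2+\varepsilon}$ for
every $\varepsilon>0$. We know of no other proof for $d\geq3$.

The difficulty is that the steps of a path are dependent. With $B(x,t)$ denoting
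the open ball, the edge leaving $x$ forces the \emph{lens}
$B^0(x,\|\Psi(x)-x\|)$ to be empty, where
\[B^0(x,t)\coloneqq B(x,t)\cap B(0,\|x\|),\]
and this lens may affect many later steps. In \cite{GS26}, which builds on the
analysis of the DSF in \cite{CSST,GS25}, a drift estimate shows that the depth of
the accumulated lenses often falls below a threshold. This requires a lower bound
on the progress of one step that is uniform in the shape of the past. The bound
comes from curvature estimates and a stochastic domination theorem of \cite{GS25}.
Renewal events are then imposed at the times of small depth, and the end of the
path is treated separately.

We avoid estimating the progress of one step given the past. The density of a path
is $e^{-|H|}$, where $|H|$ is the volume of the union of its lenses. Call a step
\emph{pivotal} if it lands closer to the origin than all earlier lenses. Three facts
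follow from the density.
\begin{itemize}
    \item While waiting for a pivotal step, the path inspects a volume with an
    exponential tail beyond the depth of its earlier lenses, since any point found
    there ends the wait.
    \item The lenses contain \emph{disjoint} balls with radii proportional to the
    edge lengths. The density is therefore bounded by a product, and a first moment
    computation shows that the path approaches the origin at positive speed.
    \item Reflecting the remainder of the path at a pivotal step does not change
    $|H|$.
\end{itemize}
The first two facts make pivotal steps frequent, and the third gives concentration.
All three hold at every distance from the origin.

Several ideas come from earlier work. The overall plan of cutting the path where an
axial reflection preserves its law, and then using martingale concentration, is
that of \cite{GS26}. So are most of our notation and the elementary
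Lemma~\ref{lemma_ball}. Pivotal steps are the radial version of the \emph{Markovian
times} of the planar DSF in \cite[Section 4.1]{BB}. The one-step conditional density
also appears there, and the times are controlled by planar geometry and a queueing
comparison. The passage from deviation bounds to straightness follows \cite{HN}.
Packing disjoint regions along edges is a classical device for minimal spanning
trees \cite{GP}, and the word ``pivotal'' refers to the pivot algorithm for
self-avoiding walks \cite{MS}. What is new here is the control of pivotal steps in
Section~\ref{section_pivotal}, together with the observation that these steps
already carry the required symmetry.

\subsection*{Structure of the paper}

Section~\ref{section_exploration} computes the law of a path, states the deviation
estimate (Theorem~\ref{thm_deviation}) and deduces Theorem~\ref{thm_main} from it.
Section~\ref{section_pivotal} bounds the length of a path up to its first pivotal
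step (Theorem~\ref{thm_pivotal}). Section~\ref{section_symmetry} cuts the path into
symmetric blocks (Proposition~\ref{prop_symmetry}) and bounds their lengths
(Proposition~\ref{prop_blocks}). Section~\ref{section_conclusion} proves
Theorem~\ref{thm_deviation}.

\section{The exploration process}\label{section_exploration}

We write $|\cdot|$ for Lebesgue measure and $\omega\coloneqq|B(0,1)|$. The constants
$c,C>0$ depend only on $d$ and may change from line to line. We use two standard
probabilistic tools. The first is the \emph{Mecke equation} \cite[Theorem 4.4]{LP}:
for measurable $F\geq0$,
\[\E\sum_{\substack{x_1,\dots,x_j\in\N\\\text{distinct}}}F(x_1,\dots,x_j,\N)
=\int\E\,F(x_1,\dots,x_j,\N\cup\{x_1,\dots,x_j\})\,\mathrm dx_1\cdots\mathrm dx_j.\]
The second is the \emph{maximal inequality}: a non-negative supermartingale started
at $1$ ever reaches $[y,\infty)$ with probability at most $1/y$.

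Fix $\pi_0\in\R^d$. The \emph{exploration process} is the path
$\pi_n\coloneqq\Psi^n(\pi_0)$, which reaches $0$ after finitely many steps and stays
there. It is unchanged if $\pi_0$ is added to $\N$. Its radii, step lengths and
\emph{history sets} are
\[R_n\coloneqq\|\pi_n\|,\qquad\rho_n\coloneqq\|\pi_{n+1}-\pi_n\|,\qquad
H_n\coloneqq\bigcup_{k<n}B^0(\pi_k,\rho_k).\]
We use the same notation for a deterministic sequence $\gamma=(x_0,\dots,x_m)$ with
$x_0=\pi_0$. Such a sequence is \emph{admissible} if
\begin{itemize}
    \item[(a)] for each $k<m$, either $R_{k+1}<R_k$ or $R_{k+1}=R_k=0$;
    \item[(b)] none of the points $0,x_1,\dots,x_m$ belongs to $H_m$.
\end{itemize}
Let $\mu$ be the sum of Lebesgue measure and the Dirac mass at $0$.

\begin{Proposition}\label{prop_density}
With respect to $\mu^{\otimes m}$, the vector $(\pi_1,\dots,\pi_m)$ has density
\[p_m(\gamma)\coloneqq\1_{\gamma\textnormal{ admissible}}\,e^{-|H_m|}.\]
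\end{Proposition}

\begin{proof}
By definition of $\Psi$, the vector $(\pi_1,\dots,\pi_m)$ is almost surely the only
$m$-tuple of points of $\N\cup\{0\}$ for which (a) holds and
$H_m\cap(\N\cup\{0\})=\emptyset$. Under (a), a tuple consists of $j$ distinct non-zero
points followed by $m-j$ zeros. For each $j$, apply the Mecke equation to the
non-zero points. The probability that $\N\cup\{0,x_1,\dots,x_j\}$ avoids $H_m$ is
$e^{-|H_m|}$ if (b) holds, and $0$ otherwise.
\end{proof}

Let $\mathbf p_{\perp x}$ be the orthogonal projection onto $x^\perp$, and let
\[\dev(x)\coloneqq\sup_{n\geq0}\|\mathbf p_{\perp x}(\Psi^n(x))\|\]
be the largest distance from the path started at $x$ to the line $\R x$. Our main
estimate is the following.

\begin{Theorem}\label{thm_deviation}
For all $\pi_0$ with $R_0\geq1$ and all $s\geq0$,
\[\P\left(\dev(\pi_0)>s\sqrt{R_0}\right)\leq CR_0^d\,e^{-cs}.\]
\end{Theorem}

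Taking $s=R_0^\varepsilon$ gives
$\P(\dev(\pi_0)>R_0^{1/2+\varepsilon})\leq C_\varepsilon\exp(-cR_0^\varepsilon)$. This
is \cite[Theorem 2.2]{GS26}, with $R_0^\varepsilon$ in place of
$R_0^{2\varepsilon/5}$. Before deducing Theorem~\ref{thm_main}, we record a fact
that will be used three times.

\begin{Lemma}\label{lemma_ball}
For $0\leq a<b\leq\|x\|$, let $D_x(a,b)$ be the open ball having the segment
$[a\hat x,b\hat x]$ as a diameter. Every $y\in D_x(a,b)$ satisfies
\[\|y\|<b\quad\text{and}\quad\|y-x\|<\|x\|-a.\]
In particular, $\P(\|\Psi(x)-x\|>t)\leq e^{-\omega(t/2)^d}$ for all $x\in\R^d$ and
$t>0$.
\end{Lemma}

\begin{proof}
The ball has center $\frac{a+b}2\hat x$ and radius $\frac{b-a}2$, so both bounds
follow from the triangle inequality. If $\|\Psi(x)-x\|>t$, then $t<\|x\|$ by
\eqref{eq_origin}, and $\N$ has no point in $D_x(\|x\|-t,\|x\|)\subset B^0(x,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
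Let $g(t)\coloneqq\kappa_0t^{-1/2}\log t$. By Theorem~\ref{thm_deviation}, we can fix
$\kappa_0=\kappa_0(d)$ so that $\P(\dev(x)>\|x\|g(\|x\|))\leq C\|x\|^{-d-1}$ for
$\|x\|\geq1$. This bound is integrable at infinity, and so is
$\P(\|\Psi(x)-x\|>\|x\|/2)$ by Lemma~\ref{lemma_ball}. By the Mecke equation, there
is almost surely a finite $t_0\geq e^2$ such that
\begin{equation}\label{eq_good}
    \dev(x)\leq\|x\|g(\|x\|)\quad\text{and}\quad\|\Psi(x)\|\geq\|x\|/2
    \qquad\text{for all $x\in\N$ with $\|x\|\geq t_0$.}
\end{equation}
The children of a vertex $y$ thus have norm at most $\max\{t_0,2\|y\|\}$, so all
degrees are finite. The cone over a non-empty open subset of $\mathbb S^{d-1}$ has
infinite volume, and so almost surely contains infinitely many points of $\N$.
Applying this to a countable base of open sets gives asymptotic omnidirectionality.

Now let $u\in\N$ with $t\coloneqq\|u\|\geq t_0$, and let $v\in V_u$. Set
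$A_j\coloneqq\{y:2^jt\leq\|y\|<2^{j+1}t\}$, and let $J\geq0$ be such that $v\in A_J$.
By \eqref{eq_good}, the path from $v$ to $u$ visits each of $A_J,\dots,A_0$. Let $y_j$
be its first vertex in $A_j$, and put $y_{-1}\coloneqq u$. For $0\leq j\leq J$, the
vertex $y_{j-1}$ lies on the path from $y_j$, and $\|y_{j-1}\|\geq\|y_j\|/4$. Since
$g$ decreases on $[e^2,\infty)$, the angle between the lines $\R y_j$ and
$\R y_{j-1}$ has sine at most $4g(2^jt)$, and hence is at most $8g(2^jt)$. The angle
between $\R v$ and $\R u$ is therefore at most
\[8\sum_{j\geq0}g(2^jt)\leq\kappa\frac{\log t}{\sqrt t}\eqqcolon f(t)\]
for some $\kappa=\kappa(d)$. In other words,
$V_u\subset C[\hat u,f(t)]\cup C[-\hat u,f(t)]$ as soon as $t$ is so large that
$f(t)\leq\frac12$. Non-zero vectors taken from these two opposite cones have a
negative scalar product, whereas \eqref{eq_origin} gives $x\cdot\Psi(x)\geq0$. So no
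edge of $V_u$ joins the two cones. As $V_u$ is connected and contains $u$, it lies
in the first one.
\end{proof}

\section{Pivotal steps}\label{section_pivotal}

Set $r_0\coloneqq R_0$ and $r_n\coloneqq\min_{k<n}(R_k-\rho_k)$ for $n\geq1$. This is
the radius down to which the first $n$ lenses extend. By \eqref{eq_origin} and the
triangle inequality,
\begin{equation}\label{eq_r}
    0\leq r_{n+1}\leq r_n\leq R_n\qquad\text{and}\qquad
    H_n\subset\{y:\|y\|>r_n\}.
\end{equation}
We call step $n$ \emph{pivotal} if
\[R_{n+1}\leq r_n.\]
Step $0$ is pivotal, and so is every step $n\geq\zeta\coloneqq\min\{k:\pi_k=0\}$. List
the pivotal steps as $0=\tau_0<\tau_1<\cdots$, and let
\[\ell(\pi_0)\coloneqq\sum_{n<\tau_1}\rho_n\]
be the length of the path up to time $\tau_1$. This section proves the following.

\begin{Theorem}\label{thm_pivotal}
For all $\pi_0\in\R^d$ and $s\geq0$, one has $\P(\ell(\pi_0)>s)\leq Ce^{-cs}$.
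\end{Theorem}

Since $\ell(0)=0$, we assume that $\pi_0\neq0$. We first show that $r_n$ can only
decrease slowly before time $\tau_1$, and then that $R_n$ decreases at a linear
rate. Because $r_n\leq R_n$, these two behaviors cannot coexist for long.

\subsection{Upper control on the decrease of
\texorpdfstring{$(r_n)_{n\geq0}$}{r}}

\begin{Proposition}\label{prop_upper}
The variable $W\coloneqq\sum_{1\leq n<\tau_1}(r_n-r_{n+1})^d$ satisfies
$\P(W>s)\leq e^{-\omega2^{-d}s}$ for all $s\geq0$.
\end{Proposition}

\begin{proof}
Let $K_n\coloneqq B(\pi_n,\rho_n)\cap B(0,r_n)$ be the part of the $n$-th lens that
is deeper than all the previous ones. If $r_{n+1}<r_n$, then $r_{n+1}=R_n-\rho_n$,
and $K_n$ contains $D_{\pi_n}(r_{n+1},r_n)$ by Lemma~\ref{lemma_ball}. Hence
$|K_n|\geq\omega2^{-d}(r_n-r_{n+1})^d$ in all cases. For $n\geq1$, define
\[M_n\coloneqq\1_{\tau_1\geq n}\exp\Big(\sum_{1\leq k<n}|K_k|\Big),\]
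which is a function of $\pi_1,\dots,\pi_n$. We have $M_1=1$ and
$M_{\tau_1}\geq\exp(\omega2^{-d}W)$. By the maximal inequality, it suffices to show
that $(M_n)_{n\geq1}$ is a supermartingale.

Condition on $\pi_1,\dots,\pi_n$. If step $n$ is pivotal, then $M_{n+1}=0$.
Otherwise $M_{n+1}=M_ne^{|K_n|}$, and $\pi_{n+1}$ belongs to
\[A\coloneqq\{y:r_n<\|y\|<R_n\}\setminus H_n.\]
By Proposition~\ref{prop_density}, the conditional density of $\pi_{n+1}$ at $y\in A$
is $p_{n+1}/p_n\leq e^{-|H_{n+1}\setminus H_n|}$, where $H_{n+1}$ is computed with
$\pi_{n+1}=y$. By \eqref{eq_r}, the set $H_{n+1}\setminus H_n$ contains the two
disjoint sets $K_n$ and $A\cap B(\pi_n,\|y-\pi_n\|)$. The factor $e^{|K_n|}$
therefore cancels, leaving
\[\E[M_{n+1}\mid\pi_1,\dots,\pi_n]\leq
M_n\int_Ae^{-|A\cap B(\pi_n,\|y-\pi_n\|)|}\,\mathrm dy.\]
For fixed $A$ and $\pi_n$, the Mecke equation identifies this integral as the
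expected number of points nearest to $\pi_n$ in a Poisson process on $A$. It is thus
at most $1$.
\end{proof}

\subsection{Lower control on the decrease of
\texorpdfstring{$(R_n)_{n\geq0}$}{R}}

The lenses of a path overlap, but they contain disjoint balls of comparable size.

\begin{Lemma}\label{lemma_packing}
With $\beta\coloneqq\omega12^{-d}$, every admissible sequence with $x_m\neq0$
satisfies $|H_m|\geq\beta\sum_{k<m}\rho_k^d$.
\end{Lemma}

\begin{proof}
Since $0\notin H_m$, we have $\rho_k\leq R_k$ for $k<m$. Consider the ball
$D_k\coloneqq D_{x_k}(R_k-\rho_k/3,R_k-\rho_k/6)$, whose volume is $\beta\rho_k^d$. By
Lemma~\ref{lemma_ball}, every $y\in D_k$ satisfies
\[\rho_k/6<R_k-\|y\|\leq\|y-x_k\|<\rho_k/3.\]
In particular $D_k\subset H_m$. Suppose that $y\in D_k\cap D_j$ with $k<j$. Then
$\rho_j/6<R_j-\|y\|<R_k-\|y\|<\rho_k/3$, so $\rho_j<2\rho_k$ and
\[\|x_j-x_k\|<\rho_j/3+\rho_k/3<\rho_k.\]
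Thus $x_j\in B^0(x_k,\rho_k)$, contradicting (b). The balls $D_k$ are therefore
disjoint.
\end{proof}

\begin{Proposition}\label{prop_lower}
There is $\lambda=\lambda(d)\geq1$ such that the variables
\[X_m\coloneqq\sum_{k<m}(1+\rho_k)-\lambda(R_0-R_m)\qquad\text{and}\qquad
X\coloneqq\max_{0\leq m\leq\zeta}X_m\]
satisfy $\P(X>s)\leq2e^{1-s}$ for all $s\geq0$.
\end{Proposition}

\begin{proof}
Define the kernel
\[q(x,y)\coloneqq\1_{\|y\|<\|x\|}
\exp\big(1+\|y-x\|-\beta\|y-x\|^d-\lambda(\|x\|-\|y\|)\big).\]
The set $\partial B(0,r)\cap B(x,t)$ lies on the boundary of a convex subset of
$B(x,t)$. Surface area is monotone under inclusion of convex bodies, so this set has
area at most $Ct^{d-1}$. The integral of $y\mapsto e^{-\|y-x\|}$ over
$\partial B(0,r)$ is then at most $C\int_0^\infty t^{d-1}e^{-t}\,\mathrm dt$, uniformly
in $x$ and $r$. As $d\geq2$, we also have $1+t-\beta t^d\leq C-t$ for $t\geq0$. In
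polar coordinates, this gives
\[\int q(x,y)\,\mathrm dy\leq C\int_0^{\|x\|}e^{-\lambda(\|x\|-r)}\,\mathrm dr
\leq\frac C\lambda.\]
Fix $\lambda\geq1$ so that the right-hand side is at most $\frac12$. By
Proposition~\ref{prop_density} and Lemma~\ref{lemma_packing},
\[\E\left[e^{X_m}\1_{m<\zeta}\right]\leq
\int\prod_{k<m}q(x_k,x_{k+1})\,\mathrm dx_1\cdots\mathrm dx_m\leq2^{-m}.\]
The last step has length $\rho_{\zeta-1}=R_{\zeta-1}-R_\zeta$, so
$X_\zeta\leq X_{\zeta-1}+1$. Summing over $m\geq0$ gives $\E[e^X]\leq2e$, and Markov's
inequality concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_pivotal}}

\begin{proof}[Proof of Theorem~\ref{thm_pivotal}]
We have $R_{\tau_1}\geq r_{\tau_1}$ and $r_1=R_0-\rho_0$. Using $t\leq1+t^d$ for
$t\geq0$, we get
\[\lambda(R_0-R_{\tau_1})\leq\lambda\rho_0+\sum_{1\leq n<\tau_1}\lambda(r_n-r_{n+1})
\leq\lambda\rho_0+\tau_1+\lambda^dW.\]
Since $\tau_1\leq\zeta$, we also have
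$\tau_1+\ell(\pi_0)\leq X+\lambda(R_0-R_{\tau_1})$. The terms $\tau_1$ cancel, and
\[\ell(\pi_0)\leq X+\lambda\rho_0+\lambda^dW.\]
The three terms on the right have exponential tails, uniformly in $\pi_0$, by
Proposition~\ref{prop_lower}, Lemma~\ref{lemma_ball} and
Proposition~\ref{prop_upper} respectively. A union bound finishes the proof.
\end{proof}

\section{Symmetrization at pivotal steps}\label{section_symmetry}

We now cut the whole path at its pivotal steps, and show that the resulting blocks
are symmetric and short.

\subsection{Construction}

The starting point and the length of the $i$-th block are
\[Z_i\coloneqq\pi_{\tau_i}\qquad\text{and}\qquad
\ell_i\coloneqq\sum_{\tau_i\leq n<\tau_{i+1}}\rho_n.\]
Call the sequence $(R_n,\rho_n)_{n\geq0}$ the \emph{profile} of the path. It
determines all the $\tau_i$ and all the $\ell_i$. Let $\G_i$ be the $\sigma$-field
generated by the \emph{entire} profile and by $Z_0,\dots,Z_i$. Finally, let
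$S_x(y)\coloneqq y-2\mathbf p_{\perp x}(y)$ be the reflection in the axis $\R x$. It is
a linear isometry and an involution, and it fixes $x$.

\begin{Proposition}\label{prop_symmetry}
For each $i\geq0$, the points $Z_{i+1}$ and $S_{Z_i}(Z_{i+1})$ have the same
conditional law given $\G_i$.
\end{Proposition}

\begin{proof}
Fix $m>n\geq0$. For $\gamma=(x_0,\dots,x_m)$, write $S\coloneqq S_{x_n}$ and set
\[\Phi_n(\gamma)\coloneqq\begin{cases}
(x_0,\dots,x_n,Sx_{n+1},\dots,Sx_m)&\text{if step $n$ of $\gamma$ is pivotal,}\\
\gamma&\text{otherwise.}\end{cases}\]
This map preserves all radii and step lengths, and hence the set of pivotal steps.
It also preserves $\mu^{\otimes m}$. Indeed, for fixed $x_1,\dots,x_n$, applying $S$
to the other coordinates preserves both $\mu^{\otimes(m-n)}$ and the set on which
step $n$ is pivotal.

We claim that $p_m(\Phi_n(\gamma))=p_m(\gamma)$. If (a) fails, both sides vanish. We
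may thus assume that (a) holds, and also that step $n$ is pivotal and $x_n\neq0$,
since otherwise $\Phi_n(\gamma)=\gamma$. Let $\phi:\R^d\to\R^d$ act as $S$ on the ball
$U\coloneqq\{y:\|y\|\leq R_{n+1}\}$ and as the identity elsewhere. This bijection
preserves volume, fixes $0$, and sends the points of $\gamma$ to those of
$\Phi_n(\gamma)$. It also sends the $k$-th lens of $\gamma$ to the $k$-th lens of
$\Phi_n(\gamma)$, because:
\begin{itemize}
    \item for $k<n$, the lens is disjoint from $U$, as $R_{n+1}\leq R_k-\rho_k$;
    \item for $k=n$, both the lens and $U$ are invariant under $S$;
    \item for $k>n$, the lens is contained in $U$.
\end{itemize}
So $\Phi_n$ preserves condition (b) and the volume $|H_m|$, which proves the claim.

As $m$ is arbitrary, Proposition~\ref{prop_density} shows that $\Phi_n$ preserves the
law of the whole path. The event $\{\tau_i=n\}$ is invariant under $\Phi_n$. On this
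event, $\Phi_n$ leaves the profile and $Z_0,\dots,Z_i$ unchanged, and it replaces
$Z_{i+1}$ by $S_{Z_i}(Z_{i+1})$. Summing over $n$ gives the result.
\end{proof}

\subsection{Control of the block lengths}

\begin{Proposition}\label{prop_blocks}
Let $R_0\geq1$ and $s\geq0$. With probability at least $1-CR_0^de^{-cs}$,
\begin{equation}\label{eq_blocks}
    \sup_{i\geq0}\ell_i\leq s\qquad\text{and}\qquad
    \sum_{i\geq0}\ell_i\leq\lambda R_0+s.
\end{equation}
\end{Proposition}

\begin{proof}
Let step $n$ be pivotal and let $j>n$. For $k<n$, the inequality
$R_{j+1}\leq R_k-\rho_k$ holds automatically, since $R_{j+1}\leq R_{n+1}\leq r_n$. So
step $j$ is pivotal if and only if step $j-n$ is pivotal for the path started at
$\pi_n$. It follows that $\ell_i=\ell(Z_i)$. Each $Z_i$ is either $\pi_0$, or $0$, or a
point of $\N\cap B(0,R_0)$. By the Mecke equation and Theorem~\ref{thm_pivotal},
\[\P\Big(\sup_{i\geq0}\ell_i>s\Big)\leq\P(\ell(\pi_0)>s)
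+\int_{B(0,R_0)}\P(\ell(x)>s)\,\mathrm dx\leq CR_0^de^{-cs}.\]
The second bound follows from Proposition~\ref{prop_lower}, because
$\sum_i\ell_i=\sum_{k<\zeta}\rho_k\leq\lambda R_0+X$.
\end{proof}

\section{Proof of Theorem~\ref{thm_deviation}}\label{section_conclusion}

It remains to turn the symmetry of the blocks into concentration.

\begin{proof}[Proof of Theorem~\ref{thm_deviation}]
Set $\theta\coloneqq R_0^{-1/2}$, fix a unit vector $u$ orthogonal to $\pi_0$, and
define
\[Y_i\coloneqq\frac{\cosh(\theta\,u\cdot Z_i)}{\prod_{j<i}\cosh(\theta\ell_j)}.\]
Write $Z_{i+1}=\alpha Z_i+w$ with $w$ orthogonal to $Z_i$, taking $\alpha=0$ and $w=0$
if $Z_i=0$. Then $|\alpha|\leq1$, since norms do not increase along the path, and
$\|w\|\leq\|Z_{i+1}-Z_i\|\leq\ell_i$. Moreover $S_{Z_i}(Z_{i+1})=\alpha Z_i-w$.
Proposition~\ref{prop_symmetry} and the identity
$\cosh(a+b)+\cosh(a-b)=2\cosh a\cosh b$ give
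\begin{align*}
\E[\cosh(\theta\,u\cdot Z_{i+1})\mid\G_i]
&=\E[\cosh(\theta\alpha\,u\cdot Z_i)\cosh(\theta\,u\cdot w)\mid\G_i]\\
&\leq\cosh(\theta\,u\cdot Z_i)\cosh(\theta\ell_i).
\end{align*}
Here we used that all the $\ell_j$ are $\G_0$-measurable. Thus $(Y_i)_{i\geq0}$ is a
non-negative supermartingale with $Y_0=1$. By the maximal inequality,
$\sup_iY_i\leq e^s/2$ with probability at least $1-2e^{-s}$. Since
$e^{|a|}/2\leq\cosh a\leq e^{a^2/2}$, this event implies
\begin{equation}\label{eq_concentration}
    \sup_{i\geq0}\frac{|u\cdot Z_i|}{\sqrt{R_0}}\leq
    s+\frac1{2R_0}\sum_{j\geq0}\ell_j^2.
\end{equation}

Suppose that $s\leq\sqrt{R_0}$. With probability at least $1-CR_0^de^{-cs}$, the bounds
\eqref{eq_blocks} hold, and \eqref{eq_concentration} holds for every $u$ in a fixed
orthonormal basis of $\pi_0^\perp$. On this event
$\sum_j\ell_j^2\leq s(\lambda R_0+s)\leq2\lambda sR_0$, so the right-hand side of
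\eqref{eq_concentration} is at most $(1+\lambda)s$. Every $\pi_n$ is also within
distance $s$ of some $Z_i$. Hence
\[\dev(\pi_0)\leq(d-1)(1+\lambda)s\sqrt{R_0}+s\leq d(1+\lambda)s\sqrt{R_0}.\]
For $s>\sqrt{R_0}$, the resulting bound holds deterministically, since
$\dev(\pi_0)\leq R_0$. Replacing $s$ by $s/(d(1+\lambda))$ proves the theorem.
\end{proof}

\end{document}
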